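\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\G}{{\boldsymbol\Gamma}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sinc}{sinc}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{An Almost Sure Beurling--Malliavin Theorem for Disconnected Spectra and Lacunary Multiplicities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Beurling--Malliavin theorem on the completeness of systems $\{t^\gamma e^{2\pi i\lambda t}\}$ fails when the interval is replaced by a union of intervals, and also when the set of powers $\gamma$ has gaps. We prove that both failures are exceptional. Take any separated sequence of frequencies with any bounded sets of powers, and move the frequencies by small independent random amounts. Almost surely, the new system is complete on every compact set whose measure is less than the Beurling--Malliavin density, and is minimal and incomplete on every bounded open set whose measure is greater. The displacements may be as small as $e^{-\omega(\lambda)}$, where $\omega$ is Lipschitz and $\int\omega(x)(1+x^2)^{-1}dx<\infty$. The integral condition is sharp.
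\end{abstract}

{\small\noindent\textbf{\textit{Keywords:}} completeness, Beurling--Malliavin density, disconnected spectrum, lacunary multiplicities, random exponentials, Wronskian}

\section{Introduction}

Let $\Lambda=(\lambda_j)_{j\ge1}$ be a \emph{relatively separated} real sequence, meaning that the number of its terms in an interval of length one is bounded. Fix an integer $m\geq 0$ and a sequence $\G=(\Gamma_j)_{j\ge1}$ of non-empty subsets of $\{0,1,\dots,m\}$. We study the system
$$
E(\Lambda,\G):=\{t^\gamma e^{2\pi i\lambda_jt}:\ j\ge1,\ \gamma\in\Gamma_j\}.
$$
It is complete in $L^2(S)$ exactly when a function $f\in L^2(\R)$ with spectrum in the bounded set $S$ is determined by the values $f^{(\gamma)}(\lambda_j)$, $\gamma\in\Gamma_j$.

A sequence of disjoint bounded intervals $I_k$ is called \emph{long} if
$$
\sum_k\frac{|I_k|^2}{1+\dist(0,I_k)^2}=\infty,
$$
and \emph{short} otherwise. Put $\nu(I):=\sum_{\lambda_j\in I}\#\Gamma_j$. The \emph{Beurling--Malliavin density} of the system is
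$$
D^*=D^*(\Lambda,\G):=\sup\{d\geq 0:\ \nu(I_k)\ge d|I_k| \text{ along some long sequence } (I_k)\}.
$$
We write $D^*(\Lambda)$ when every $\Gamma_j$ is a singleton. Three known facts form the background of this paper.

\medskip
(A) \emph{One interval, no gaps.} Suppose that the $\lambda_j$ are distinct, each $\Gamma_j$ has the form $\{0,1,\dots,n_j\}$, and $S$ is an interval. Beurling and Malliavin \cite{BM2} proved that $E(\Lambda,\G)$ is complete in $L^2(S)$ if $|S|<D^*$ and incomplete if $|S|>D^*$.

\smallskip
(B) \emph{Several intervals.} Here both halves of (A) are false. The exponentials with integer frequencies are incomplete on $[0,\eps]\cup[1,1+\eps]$ for every $\eps>0$. In the other direction, Landau \cite{L1} found arbitrarily small perturbations of $\Z$ that are complete on finite unions of intervals of arbitrarily large measure; see also \cite{U,BOU,OU3}.

\smallskip
(C) \emph{Gaps in the powers.} Kulikov, Ulanovskii and Zlotnikov \cite{KUZ} treated the case $\Lambda=\Z$, $\Gamma_j=\Gamma\ni0$. They showed that the completeness radius in $L^2$ is $\#\Gamma/2$. However, the completeness radius in the uniform norm and the frame radius both equal a number $r(\Gamma)$ which depends on the parities of the elements of $\Gamma$ and may be much smaller. For example, $r(\Gamma)=1/2$ if all elements of $\Gamma$ are even. When $\Gamma_j$ varies, (A) can fail in $L^2$ as well. Indeed, $\sin(\pi x)/x$ vanishes at each integer $n\geq1$, and its derivative vanishes somewhere in $(n,n+1)$. This gives a system of density $2$ which is incomplete in $L^2(-1/2,1/2)$.

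\medskip
On disconnected sets, completeness near the critical density is known for specially built sequences. Examples are the universal sets of Olevskii and Ulanovskii \cite{OU1}, of Matei and Meyer \cite{MM}, and of Bertolini, Florit-Simon, Liehr and Taylor \cite{BFLT}, and determinantal processes adapted to the set \cite{Ly,BQS}. Random frequencies on a single interval were studied in \cite{CL,SU,Gh,BSZ}. The closest of these papers to ours is that of Seip and Ulanovskii \cite{SU}, who found the completeness radius of random systems with consecutive powers by computing their Beurling--Malliavin density. That approach needs (A), so it does not reach the situations (B) and (C).

\section{Statement of Problem and Results}

Motivated by Hedenmalm's deep zero problems \cite{Hed}, the authors of \cite{KUZ} asked for the completeness and frame properties of $E(\Lambda,\G)$ with general frequencies and powers. By (B) and (C), density cannot decide completeness for every individual sequence. We show that it does decide it for almost every sequence in any small neighbourhood of a given one.

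A \emph{weight} is a Lipschitz function $\omega:\R\to[0,\infty)$ such that
\begin{equation}\label{log}
\int_\R\frac{\omega(x)}{1+x^2}\,dx<\infty .
\end{equation}
A \emph{random perturbation} of $\Lambda$ is a sequence $X=(x_j)$, $x_j=\lambda_j+\xi_j$, where the $\xi_j$ are independent random variables with values in $[-1,1]$ and, for some weight $\omega$, each $\xi_j$ has a density bounded by $e^{\omega(\lambda_j)}$. For instance, $\xi_j$ may be uniformly distributed on $[-\delta,\delta]$ with a fixed small $\delta$, or on $[-\delta_j,\delta_j]$ with $\delta_j=\exp(-|\lambda_j|^{0.99})$.

\begin{theorem}\label{main}
Let $X$ be a random perturbation of a relatively separated sequence $\Lambda$, and let $D^*=D^*(\Lambda,\G)$. With probability one, both statements below hold.

{\rm(i)} For every compact set $K$ with $|K|<D^*$, the system $E(X,\G)$ is complete in $L^p(K)$, $1\le p<\infty$. It is also complete in $C(K)$, provided that $0\in\Gamma_j$ for at least one $j$.

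{\rm(ii)} For every bounded open set $S$ with $|S|>D^*$, the system $E(X,\G)$ is minimal in $L^2(S)$, and its closed span has infinite codimension.
\end{theorem}

Thus on a finite union of intervals, or on any Jordan measurable set, the threshold is $|S|=D^*$. The arrangement of the intervals and the gaps in the sets $\Gamma_j$ play no role. No regularity in the distribution of $\Lambda$ is assumed. As far as we know, the theorem is new already for pure exponentials on two intervals, and for $\Gamma_j=\{0,2\}$ on one interval.

Let $CR$ and $CR_C$ denote the suprema of those $a$ for which a system is complete in $L^2(-a,a)$ and in $C([-a,a])$, respectively. Applying Theorem~\ref{main} to $\Gamma$, or to its finite subsets if $\Gamma$ is infinite, we get

\begin{corollary}\label{cor}
Let $0\in\Gamma\subset\{0,1,2,\dots\}$, let $D^*(\Lambda)>0$, and let $X$ be a random perturbation of $\Lambda$. Almost surely the system $\{t^\gamma e^{2\pi ix_jt}: j\geq1,\gamma\in\Gamma\}$ satisfies
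$$
CR=CR_C=\tfrac12\,\#\Gamma\cdot D^*(\Lambda).
$$
\end{corollary}

So the parity effect in (C) disappears from the completeness problem. It survives in the frame problem, see Remark~\ref{frames}. Condition \eqref{log} is sharp: Proposition~\ref{sharp} shows that Theorem~\ref{main} is false for every even Lipschitz $\omega$ which increases on $[0,\infty)$ and violates \eqref{log}.

The classical proof of (A) multiplies and divides entire functions. Division may destroy a disconnected spectrum, and multiplication destroys lacunary conditions, so we argue differently. The main quantity is the norm $\beta_j$ of the biorthogonal functions at the point $x_j$. Randomness enters only to show that a large $\beta_j$ forces all Wronskians of annihilating functions to be small on a set near $x_j$ which is not too thin. Potential theory turns this into a bound on the number of such $j$. Part (i) then follows by counting dimensions, as in Landau \cite{L2} and, for subexponential norms, Olevskii and Ulanovskii \cite{OU2}. Part (ii) is harder. It rests on a maximum principle for the numbers $\beta_j$, which we prove by rescaling around the worst point.

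Section 3 collects the lemmas, and part (i) is proved in Section 4. The maximum principle occupies Section 5, and part (ii) is deduced from it in Section 6. Section 7 treats the sharpness of \eqref{log} and contains some remarks.

\section{Auxiliary Lemmas}

For a bounded set $S$, let $PW_S$ be the space of functions $f(z)=\int_SF(t)e^{2\pi izt}dt$, $F\in L^2(S)$, with the $L^2(\R)$-norm. For a compact set $K$, let $\M_K$ be the space of functions $f(z)=\int_Ke^{2\pi izt}d\mu(t)$, where $\mu$ is a complex measure, normed by the total variation of $\mu$. We write $\B$ for either space. Its unit ball is compact with respect to locally uniform convergence, and for some $\sigma$,
\begin{equation}\label{growth}
|f^{(k)}(z)|\le C\|f\|e^{2\pi\sigma|\im z|},\qquad f\in\B,\ 0\le k\le m .
\end{equation}

Given real points $(x_j)_{j\in J}$, called \emph{nodes}, put
$$
[f]_j:=\max_{\gamma\in\Gamma_j}|f^{(\gamma)}(x_j)|,
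$$
$$
H:=\{f\in\B:[f]_i=0\text{ for all }i\in J\},\quad H_j:=\{f\in\B:[f]_i=0\text{ for all }i\in J\setminus\{j\}\}.
$$
The space $H$ is the annihilator of the corresponding exponential system. Let $\beta_j\in(0,\infty]$ be the least constant such that for every vector $(a_\gamma)_{\gamma\in\Gamma_j}$ there is $f\in H_j$ with
$$
f^{(\gamma)}(x_j)=a_\gamma\quad(\gamma\in\Gamma_j),\qquad \|f\|\le\beta_j\max|a_\gamma| .
$$
If $\beta_j<\infty$, the coordinate vectors give \emph{biorthogonal functions} $f_{j,\gamma}\in H_j$ of norm at most $\beta_j$.

Write $\Wr(f_0,\dots,f_m)=\det(f_k^{(l)})_{k,l=0}^m$. For a subspace $V\subset\B$ set
$$
w_V(z):=c_0\sup\{|\Wr(f_0,\dots,f_m)(z)|:\ f_k\in V,\ \|f_k\|\le1\}.
$$
By \eqref{growth}, we can fix $c_0>0$ and $\tau$, independent of $V$, so that $w_V(z)\le e^{\tau|\im z|}$. The function $w_V$ is continuous and increases with $V$. Entire functions are linearly dependent exactly when their Wronskian vanishes identically. Hence $w_V\equiv0$ if $\dim V\le m$. Otherwise $w_V$ has isolated zeros and $\log w_V$ is subharmonic. Cramer's rule and \eqref{growth} give
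\begin{equation}\label{cramer}
w_{H_j}(x_j)\le C_1/\beta_j ,
\end{equation}
where $C_1$ depends only on $\B$ and $m$.

The first lemma conditions on all nodes but one, a device familiar from the study of random matrices \cite{RV}.

\begin{lemma}\label{generic}
Let $X$ be a random perturbation of $\Lambda$ with weight $\omega$. Let $J\subset\N$ and $q\ge1$, and define the weight
$$
\theta(x):=\omega(x)+2\log(2+|x|)+q .
$$
Outside an event of probability at most $Ce^{-q}$, where $C$ depends only on $\Lambda$, every $j\in J$ satisfies
\begin{gather}
|x_i-x_j|\ge e^{-\theta(\lambda_j)}\quad\text{for all } i\ne j,\label{sep}\\
\big|\{x\in\R:\ |x-\lambda_j|\le1,\ w_H(x)\le C_1/\beta_j\}\big|\ge e^{-\theta(\lambda_j)}.\label{gen}
\end{gather}
\end{lemma}

\begin{proof}
Since the unit ball of $\B$ is compact, $w_{H_j}(x)$ is upper semicontinuous as a function of $x$ and the nodes. So the events below are measurable.

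Fix $j$ and condition on all $\xi_i$, $i\ne j$. Then $v:=w_{H_j}$ is a fixed function. Put $Q=[\lambda_j-1,\lambda_j+1]$, $s=e^{-\theta(\lambda_j)}$, and
$$
A_x:=\{y\in Q: v(y)\le v(x)\},\qquad A:=\{x\in Q:|A_x|<s\}.
$$
The set $A$ is the union of the nested sets $A_x$, $x\in A$, and a countable subfamily has the same union. Hence $|A|\le s$. If $x_j\notin A$, then \eqref{gen} holds, because $w_H\le v\le v(x_j)\le C_1/\beta_j$ on $A_{x_j}$.

Next, only boundedly many nodes lie within distance $2$ of $\lambda_j$. Therefore \eqref{sep} and \eqref{gen} hold unless $x_j$ falls into a set of measure at most $Cs$. The probability of this is at most $Ce^{-q}(2+|\lambda_j|)^{-2}$. It remains to sum over $j$.
\end{proof}

The sets in \eqref{gen} may have very small measure. The next lemma says that, on a large scale, they act on a subharmonic function like whole intervals.

\begin{lemma}\label{potential}
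Let $T_n\to\infty$, and let $v_n$ be subharmonic functions in $\C$ with $v_n(z)\le\tau|\im z|$. After passing to a subsequence, one can find an open set $U\subset\R$ with the following properties.

{\rm(i)} For every compact $F\subset U$ there is $c>0$ such that $v_n\le-cT_n$ on $T_nF$ for large $n$.

{\rm(ii)} Let $F\subset\R$ be compact, $\delta>0$ and $\eps_n\to0$. Let $B_n$ be finite sequences in $T_nF$ with at most $C_0$ terms in each interval of length one. Suppose that for each $b\in B_n$ the set
$$
E_b:=\{x\in\R:\ |x-b|\le2,\ v_n(x)\le-\delta T_n\}
$$
has measure at least $e^{-\eps_nT_n}$. Then $\limsup \#B_n/T_n\le C_0|F\cap U|$.
\end{lemma}

\begin{proof}
The subharmonic functions $u_n(z):=\max\{v_n(T_nz)/T_n,-1\}$ are locally uniformly bounded. By \cite[Theorem 4.1.9]{Hor}, a subsequence converges in $L^1_{\rm loc}(\C)$ to a subharmonic function $u$, and $\limsup_n\max_Fu_n\le\max_Fu$ for every compact $F$. Put $U:=\{x\in\R:u(x)<0\}$. This set is open, and (i) follows.

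To prove (ii), we may assume that $\delta\le1$ and $\eps_n\geq0$. Let $\alpha_n$ be $1/T_n$ times the sum, over $b\in B_n$, of the uniform probability measures on the sets $E_b/T_n$. Pass to a subsequence which realizes the upper limit and along which $\alpha_n$ converges weakly to a measure $\alpha$. This measure is supported on $F$ and has density at most $C_0$. So it suffices to show that $u<0$ holds $\alpha$-almost everywhere.

We claim that for $0<t<1$,
\begin{equation}\label{unif}
\sup_{z\in\C}\int\log^+\frac{t}{|z-x|}\,d\alpha_n(x)\le 4C_0t+o(1),\qquad n\to\infty .
\end{equation}
The mean of $\log^+(1/|z-x|)$ over a set of measure at least $s$, $s\le1$, does not exceed $1+\log(2/s)$. Hence the boundedly many $b$ with $|b-T_n\re z|\le4$ contribute $O(\eps_n+T_n^{-1}\log T_n)$. For the other $b$ we have $|z-x|\ge|b-T_n\re z|/(2T_n)$ on $E_b/T_n$. They contribute at most
$$
\frac{2C_0}{T_n}\sum_{k\ge1}\log^+\frac{2tT_n}{k}\le4C_0t,
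$$
which proves \eqref{unif}.

Let $\phi\ge0$ be continuous on $\R$. Write $\log|z-x|$ as the continuous kernel $\log\max\{|z-x|,t\}$ minus the kernel in \eqref{unif}, and take $t$ small. We see that the potentials $p_n(z)=\int\log|z-x|\,\phi(x)\,d\alpha_n(x)$ converge locally uniformly to the continuous potential $p$ of $\phi\,d\alpha$.

Take a non-negative $\chi\in C_c^\infty(\C)$ which equals $1$ near $F$, and put $\mu_n=\chi\Delta u_n/2\pi$, $\mu=\chi\Delta u/2\pi$. Then $\mu_n\to\mu$ weakly. Near $F$ we have the Riesz decompositions $u_n=h_n+\log|\cdot|*\mu_n$ and $u=h+\log|\cdot|*\mu$. The harmonic functions $h_n$ tend to $h$ as distributions, and hence locally uniformly. Therefore
$$
\int u_n\phi\,d\alpha_n=\int h_n\phi\,d\alpha_n+\int p_n\,d\mu_n\ \longrightarrow\ \int h\phi\,d\alpha+\int p\,d\mu=\int u\phi\,d\alpha .
$$
The left side is at most $-\delta\int\phi\,d\alpha_n$. Since $\phi$ is arbitrary, $u\le-\delta$ holds $\alpha$-almost everywhere.
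\end{proof}

For a closed subspace $V\subset PW_S$ with orthonormal basis $(g_l)$, let $k_V(x):=\sum_l|g_l(x)|^2$.

\begin{lemma}\label{kernel}
Let $\B=PW_S$. For every $L>0$ there is $\eta>0$ such that, for each closed subspace $V$ and each interval $Q$ of length $L$, the inequality $\sup_Qw_V\le\eta$ implies $\int_Qk_V\le m+1$.
\end{lemma}

\begin{proof}
Otherwise, after translations, there are subspaces $V_n$ with $w_{V_n}\to0$ on $Q=[0,L]$ and $\int_Qk_{V_n}>m+1$. We may assume that the orthogonal projections $P_n$ onto $V_n$ converge weakly to an operator $A$ with $0\le A\le I$. For each $f$ we have $P_nf\to Af$ locally uniformly. So the Wronskian of any $m+1$ functions in the range of $A$ vanishes on $Q$, and $A$ has rank at most $m$. Let $e_x$ be the reproducing kernel of $PW_S$ at $x$. By bounded convergence,
$$
\int_Qk_{V_n}=\int_Q\langle P_ne_x,e_x\rangle\,dx\to\int_Q\langle Ae_x,e_x\rangle\,dx\le\operatorname{tr}A\le m,
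$$
a contradiction.
\end{proof}

We shall use a standard family of cut-off functions. Put $\sinc z=\sin(\pi z)/(\pi z)$, and for $0<\eps<1$ and an integer $N\geq2$ let
$$
\psi_N(z):=\big(\sinc(2\eps z/N)\big)^N .
$$
Then $\psi_N\in PW_{[-\eps,\eps]}$ and $\psi_N(0)=1$. In the strip $|\im z|\le1$ we have
\begin{equation}\label{psi1}
|\psi_N(z)|\le C\min\Big\{1,\Big(\frac{N}{2\pi\eps|z|}\Big)^N\Big\}.
\end{equation}
Also, $|\sinc x|$ is bounded away from $1$ for real $x$ outside a neighbourhood of $0$. Hence for each $\rho>0$ there is $c>0$ such that, for large $N$,
\begin{equation}\label{psi2}
|\psi_N(z)|\le e^{-cN},\qquad |z|\ge\rho N,\ |\im z|\le1 .
\end{equation}

\begin{lemma}\label{count}
Let $K$ be a finite union of disjoint compact intervals, and let $d>|K|$. There is $c>0$ such that, for every interval $I$ of sufficiently large length $L$, some subspace of $\M_K$ of codimension at most $dL$ consists of functions with
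$$
|f^{(k)}(x)|\le e^{-cL}\|f\|,\qquad x\in I,\ 0\le k\le m .
$$
\end{lemma}

\begin{proof}
By Cauchy's estimates it suffices to bound $|f(z)|$ for $\dist(z,I)\le1$. After splitting the measure and multiplying by exponentials, we may assume that $K=[-b/2,b/2]$. Put $b'=b+2\eps$ and $N=\lfloor\eps^2L\rfloor$. The Shannon sampling formula for the function $y\mapsto f(y)\psi_N(z-y)$, evaluated at $y=z$, reads
$$
f(z)=\sum_{y\in\Z/b'}f(y)\,\psi_N(z-y)\sinc(b'(z-y)).
$$
Require that $f(y)=0$ for all $y\in\Z/b'$ with $\dist(y,I)\le\eps L$. If $\eps$ is small and $L$ is large, these are at most $dL$ conditions. In the remaining terms $|z-y|\ge\eps L/2$, so \eqref{psi1} gives $|f(z)|\le CL\pi^{-N}\|f\|$.
\end{proof}

Two elementary observations about intervals will be needed. First, if $\phi\geq0$ satisfies \eqref{log} and the intervals $I_k$ are disjoint, then
\begin{equation}\label{short}
\int_{I_k}\phi\ge c|I_k|^2\ \text{ for some $c>0$ and all large $k$}\quad\Longrightarrow\quad (I_k)\text{ is short}.
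\end{equation}
Indeed, $\sum|I_k|^2/(1+\sup_{I_k}x^2)$ converges. Its terms tend to zero, so $1+\sup_{I_k}|x|$ is eventually comparable with $1+\dist(0,I_k)$. Second, for a weight $\theta$ there is $c>0$ such that
\begin{equation}\label{lip}
\int_I\theta\ge c\,h\min\{h,|I|\},\qquad h=\sup_I\theta,
\end{equation}
for every bounded interval $I$.

The last lemma uses the Beurling--Malliavin multiplier theorem \cite{BM1} (see also \cite{MNH}): \emph{for every weight $\Omega$ and every $\kappa>0$ there is a non-zero $M\in PW_{[-\kappa,\kappa]}$ with $|M|\le e^{-\Omega}$ on $\R$.} We need a version which can be centred at any point. Write $I^+:=I+[-1,1]$.

\begin{lemma}\label{weight}
Let $d>D^*(\Lambda,\G)$, let $\theta\ge1$ be a weight, and let $0<\kappa<1$. There is a $\kappa$-Lipschitz function $W$ on $\R$ such that:

{\rm(i)} $\kappa W(x)\ge\theta(y)$ whenever $|x-y|\le1$;

{\rm(ii)} $\nu(I^+)\le d|I|+\kappa\max_IW$ for every compact interval $I$;

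{\rm(iii)} for every $y\in\R$ there is $M_y\in PW_{[-\kappa,\kappa]}$ with
\begin{equation}\label{mult}
M_y(y)=1,\qquad |M_y(z)|\le C_2W(x)e^{W(y)-W(x)}\quad(x\in\R,\ |z-x|\le1).
\end{equation}
Here $C_2$ is an absolute constant.
\end{lemma}

\begin{proof}
Put $a_0=0$, and let $a_{k+1}$ be the least integer $a$ such that
$$
a-a_k\ge\theta(a_k)\quad\text{and}\quad\nu([a_k,a))\le d(a-a_k).
$$
Such an $a$ exists. Otherwise, for $D^*<d'<d$, a rapidly increasing sequence of integers would cut out a long sequence of intervals with $\nu(I)\ge d'|I|$.

Let $I_k=[a_k,a_{k+1})$. Those $I_k$ with $|I_k|<\theta(a_k)+1$ form a short sequence, by \eqref{short} and \eqref{lip}. For each of the others, the minimality of $a_{k+1}$ gives $\nu([a_k,a_{k+1}-1))>d(|I_k|-1)$. Since $d>D^*$, they also form a short sequence. Treating the negative half-line in the same way, we obtain a short partition $(I_k)$ of $\R$ with
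$$
|I_k|\ge1,\qquad \nu(I_k)\le d|I_k|,\qquad \sup_{I_k}\theta\le C|I_k| .
$$

For a large constant $A$, put
$$
\Omega(x):=\sup_k\big(A|I_k|-\kappa\dist(x,I_k^+)\big)_+ .
$$
The $k$th function under the supremum has height $O(|I_k|)$ and is supported within distance $O(|I_k|)=o(\dist(0,I_k))$ of $I_k$. Since the partition is short, $\Omega$ is a $\kappa$-Lipschitz weight. It satisfies (i) if $A\ge C/\kappa$. Next, let $I_k$ and $I_l$ contain the endpoints of $I^+$. Then
$$
\nu(I^+)\le d(|I|+2+|I_k|+|I_l|)\le d|I|+\frac{4d}{A}\max_I\Omega,
$$
so $\Omega$ satisfies (ii) if $A\ge4d/\kappa$.

Let $M$ be given by the multiplier theorem, and define
$$
W(y):=\min_{y'\in\R}\Big(\log\frac1{|M(y')|}+\kappa|y-y'|\Big).
$$
This function is $\kappa$-Lipschitz, and $\Omega\le W\le\log(1/|M|)$. In particular (i) and (ii) hold, and $W\ge1$. Given $y$, take a minimizing $y'$ and put $M_y(z):=M(z-y+y')/M(y')$. For real $x$,
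$$
\log|M_y(x)|\le-W(x)+\kappa|y-y'|+\log\frac1{|M(y')|}=W(y)-W(x).
$$
Now let $z=a+ib$ with $|z-x|\le1$. For real $s$ we have $W(a+|b|s)\ge W(x)-1-\min\{W(x),|s|\}$. The Poisson inequality for bounded functions of exponential type gives
$$
\log|M_y(z)|\le2\pi+W(y)-W(x)+1+\frac1\pi\int_\R\frac{\min\{W(x),|s|\}}{1+s^2}\,ds .
$$
The last term is at most $C+\log W(x)$, and \eqref{mult} follows.
\end{proof}

\section{Completeness of $E(X,\G)$ in $C(K)$}

\begin{theorem}\label{complete}
Let $K$ be a finite union of disjoint compact intervals with $|K|<D^*$. Almost surely, every measure on $K$ which annihilates $E(X,\G)$ is a multiple of the point mass at the origin.
\end{theorem}

This implies Theorem~\ref{main}(i). Indeed, every compact set of measure less than $D^*$ lies in such a union with rational endpoints, and there are countably many of these. The point mass is not absolutely continuous, and it does not annihilate the system if some $\Gamma_j$ contains $0$.

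\begin{proof}
Let $\B=\M_K$. We must show that almost surely $H$ contains only constants.

{\bf 1.} Let $H^k$ be the annihilator obtained by deleting the first $k$ nodes, so that $H^0=H$. It does not depend on $\xi_k$. A non-constant $f\in\M_K$ is not a polynomial, so each of its derivatives has only countably many zeros. Since $\xi_k$ has a density, almost surely $H^{k-1}\ne H^k$ whenever $H^k$ contains a non-constant function. Thus, up to a null event, if $H$ contains a non-constant function then $\dim H^m\ge m+1$. Deleting finitely many nodes does not change $D^*$. So it is enough to prove that, under the hypotheses of the theorem, $\dim H\le m$ almost surely.

{\bf 2.} By Lemma~\ref{generic} with $J=\N$, almost surely there is $q$ for which \eqref{gen} holds for all $j$. Fix such an outcome and suppose that $\dim H>m$. A suitable multiple of a Wronskian is then an entire function $g\not\equiv0$ with $|g|\le w_H$. It is of exponential type and $|g|\le1$ on $\R$. Therefore $\phi:=\theta+\log(1/|g|)\geq1$ satisfies \eqref{log}.

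Choose $|K|<d<d'<D^*$ and a long sequence $(I_k)$ with $\nu(I_k)\ge d'|I_k|$. Let $a_k$ be the left endpoint of $I_k$, and $L_k=|I_k|$. By \eqref{short}, along a subsequence we have $\int_{I_k}\phi=o(L_k^2)$. In view of $\phi\geq1$ and \eqref{lip}, this gives
$$
L_k\to\infty,\qquad\sup_{I_k}\theta=o(L_k),\qquad\int_{I_k}\log\frac1{|g|}=o(L_k^2).
$$
Apply Lemma~\ref{potential} to $v_k(z)=\log|g(a_k+z)|$ and $T_k=L_k$. By its part (i) and the last relation, $U$ does not meet $[0,1]$.

Let $c$ be the constant from Lemma~\ref{count}. Suppose that $\lambda_j\in I_k$ and $\beta_j>e^{cL_k/2}$. By \eqref{gen}, $|g|\le e^{-cL_k/3}$ on a subset of $[\lambda_j-1,\lambda_j+1]$ of measure at least $e^{-o(L_k)}$. Lemma~\ref{potential}(ii) shows that there are only $o(L_k)$ such $j$. Hence the set $J_k:=\{j:\lambda_j\in I_k,\ \beta_j\le e^{cL_k/2}\}$ satisfies
$$
\sum_{j\in J_k}\#\Gamma_j>d(L_k+2)\quad\text{for large }k .
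$$

{\bf 3.} The biorthogonal functions $f_{j,\gamma}$, $j\in J_k$, $\gamma\in\Gamma_j$, are linearly independent. So some non-zero combination $f=\sum a_{j,\gamma}f_{j,\gamma}$ lies in the subspace given by Lemma~\ref{count} for the interval $I_k^+$. Since $a_{j,\gamma}=f^{(\gamma)}(x_j)$, we get
$$
\max|a_{j,\gamma}|\le e^{-cL_k}\|f\|\le CL_ke^{-cL_k/2}\max|a_{j,\gamma}| .
$$
This is impossible for large $k$.
\end{proof}

\section{A Maximum Principle for Biorthogonal Functions}

There is no randomness in this section. Fix $m$, $C_0$, $d>0$, $b>0$, $0<\eps<1$, and real numbers $c_1,\dots,c_r$ such that
\begin{equation}\label{S}
rb>d,\quad\text{and the intervals } S_k:=c_k+\Big[-\frac b2-2\eps,\frac b2+2\eps\Big]\text{ are disjoint.}
\end{equation}
Let $S=S_1\cup\dots\cup S_r$ and $\B=PW_S$.

\begin{proposition}\label{max}
There is $\kappa\in(0,1)$, depending only on these data, with the following property. Let $(x_j)_{j\in J}$ be a finite family of nodes, with at most $C_0$ of them in each interval of length one. Let $W\ge1/\kappa$ be a $\kappa$-Lipschitz function. Assume that

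{\rm(a)} for every $y\in\R$ there is $M_y\in PW_{[-\kappa,\kappa]}$ satisfying \eqref{mult};

{\rm(b)} $\sum_{x_j\in I}\#\Gamma_j\le d|I|+\kappa\max_IW$ for every compact interval $I$;

{\rm(c)} $|x_i-x_j|\ge e^{-\kappa W(x_j)}$ for $i\ne j$;

{\rm(d)} $|\{x\in\R:\ |x-x_j|\le2,\ w_H(x)\le C_1/\beta_j\}|\ge e^{-\kappa W(x_j)}$ for all $j$.

\noindent Then $\beta_j\le e^{W(x_j)}$ for all $j\in J$.
\end{proposition}

The point is that $\kappa$ does not depend on the number of nodes.

\begin{proof}
The space $H$ has finite codimension, so $w_H$ has isolated zeros. By (d), all $\beta_j$ are finite. Given $f\in PW_S$, we can subtract from it an element of $H_j$ of norm at most $\beta_j[f]_j$. This removes its data at $x_j$ and leaves its data at the other nodes unchanged. We call this \emph{correcting $f$ at $x_j$}. In particular,
\begin{equation}\label{correct}
\dist(f,H)\le\sum_j\beta_j[f]_j .
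\end{equation}

{\bf 1. Rescaling.} Suppose that there is a counterexample for each $\kappa=1/n$. We omit the index $n$. The symbol $o(\cdot)$ refers to $n\to\infty$, and all inequalities are claimed for large $n$.

Conditions (a)--(d) remain true if a positive constant is added to $W$. Adding $\max_j(\log\beta_j-W(x_j))$, translating and relabelling, we may assume that
\begin{equation}\label{extremal}
\beta_j\le e^{W(x_j)}\ \text{ for all }j,\qquad x_0=0,\qquad\beta_0=e^T,\quad\text{where }T:=W(0).
\end{equation}
Then $T\to\infty$ and $|W(x)-T|\le\kappa|x|$.

Apply Lemma~\ref{potential} to the functions $\log w_H$ and the scales $T$, and let $U$ be the resulting open set. Call a node \emph{$\delta$-bad} if $\beta_j>e^{\delta T}$. For such a node, $w_H\le e^{-\delta T/2}$ on the set in (d). Hence for every compact $F$ and every $\delta>0$,
\begin{equation}\label{bad}
\#\{\delta\text{-bad nodes in }TF\}\le C_0|F\cap U|\,T+o(T).
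\end{equation}

{\bf 2. Localized functions.} Put $N=\lceil3T\rceil$, $R=4/\eps$ and
$$
h_y(z):=M_y(z)\psi_N(z-y).
$$
Then $h_y(y)=1$, and the spectrum of $h_y$ lies in $[-2\eps,2\eps]$. Fix $a\ge0$ and $\rho>0$. Let $|y|\le aT$, $x\in\R$, $|z-x|\le1$, and put $s:=|x-y|/T$. We claim that, uniformly in $x,y,z$,
\begin{align}
|h_y(z)|&\le e^{o(T)}&&\text{if }s\le R,\label{near}\\
|h_y(z)|&\le e^{-cT}&&\text{if }s\ge\rho,\label{mid}\\
e^{W(x)}|h_y(z)|&\le e^{-T}(R/s)^{2T}&&\text{if }s\ge R,\label{far}
\end{align}
where $c=c(\rho)\in(0,1)$.

Indeed, $W(y)=T+o(T)$ and $W(x)\le(2+s)T$. If $s\le R$, then $|W(x)-W(y)|\le\kappa RT$, so \eqref{mult} gives $|M_y(z)|\le e^{o(T)}$. Together with \eqref{psi1} and \eqref{psi2}, this proves \eqref{near}, and also \eqref{mid} for $s\le R$. If $s\ge R$, then $N/(2\pi\eps|z-y|)\le R/(\pi s)$. By \eqref{mult} and \eqref{psi1}, the left side of \eqref{far} is at most
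$$
C(2+s)T\,e^{T+o(T)}\big(R/(\pi s)\big)^{3T}.
$$
This proves \eqref{far}, and with it the rest of \eqref{mid}.

{\bf 3. The set $U$ is empty.} Suppose it is not. We shall construct many functions in $H$ that are concentrated over $TU$, where $w_H$ is small.

Choose $\eta\in(0,1/2)$ with
$$
d_1:=d(1+\eta)+4(m+1)C_0\eta<rb .
$$
The function $\Phi(a):=|U\cap[-a,a]|$ is positive for large $a$ and grows at most linearly. So we can fix $a$ with $0<\Phi(a+R)\le(1+\eta)\Phi(a)$. Take a finite union of compact intervals $F_1\subset U\cap[-a,a]$ with $|F_1|\ge(1-\eta)\Phi(a)$. Take $\rho\in(0,1)$ so small that the closed $\rho$-neighbourhood $F_2$ of $F_1$ lies in $U$ and $|F_2|\le(1+\eta)|F_1|$. Let $F$ be the closure of $[-a-R,a+R]\setminus F_2$. Then
$$
|F\cap U|\le\Phi(a+R)-|F_1|\le2\eta\Phi(a)\le4\eta|F_1| .
$$
Put $\delta=c(\rho)/2$. Let $J'$ index the nodes in $TF_2$ together with the $\delta$-bad nodes in $TF$. By (b) and \eqref{bad},
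\begin{equation}\label{conditions}
\sum_{j\in J'}\#\Gamma_j\le d_1|F_1|\,T+o(T).
\end{equation}

Consider the functions
$$
f(z)=\sum_{k=1}^rf_k(z),\qquad f_k(z)=e^{2\pi ic_kz}\sum_{y\in TF_1\cap(\Z/b)}a_{k,y}\sinc(b(z-y))\,h_y(z).
$$
We have $f_k\in PW_{S_k}$, so the $f_k$ are mutually orthogonal. Moreover,
$$
|a_{k,y}|=|f_k(y)|\le C\|f_k\|\le C\|f\| .
$$
Thus these $f$ form a space of dimension $rb|F_1|T+O(1)$. By \eqref{conditions}, its subspace $V$ defined by $[f]_j=0$, $j\in J'$, has dimension at least $c'T$, where $c'>0$ is independent of $n$.

Let $f\in V$ and $\|f\|=1$. We estimate the terms of \eqref{correct} with $j\notin J'$, using Cauchy's inequalities for the derivatives. If $|x_j|\le(a+R)T$, then $x_j$ is not $\delta$-bad, and it is at distance at least $\rho T$ from $TF_1$. By \eqref{mid}, all such nodes together contribute at most $CT^2e^{\delta T-c(\rho)T}$. The other nodes are at distance at least $RT$ from $TF_1$. By \eqref{extremal} and \eqref{far}, they contribute at most $CT^2e^{-T}$. Hence $\dist(f,H)=o(1)$. It also follows from \eqref{mid} and \eqref{far} that $\|f\|_{L^2(\R\setminus TF_2)}=o(1)$. Both bounds are uniform in $f$.

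Consequently, the orthogonal projection of $V$ to $H$ has dimension at least $c'T$, and each of its elements has at least half of its squared norm on $TF_2$. Summing over an orthonormal basis, we get
\begin{equation}\label{lower}
\int_{TF_2}k_H\ge c'T/2 .
\end{equation}
On the other hand, fix $L>0$. Apply Lemma~\ref{potential}(i) to a compact neighbourhood of $F_2$ in $U$. It shows that $w_H\to0$ uniformly on the intervals of length $L$ which meet $TF_2$. By Lemma~\ref{kernel},
$$
\int_{TF_2}k_H\le(m+1)|F_2|\,T/L+O(1).
$$
For large $L$ this contradicts \eqref{lower}.

{\bf 4. A better bound for $\beta_0$.} Let $B$ index the $\frac12$-bad nodes in $[-RT,RT]$ other than $x_0$. By Step 3 and \eqref{bad}, $\#B=o(T)$. Put
$$
P(z):=\prod_{j\in B}(1-z/x_j)^{m+1}.
$$
At most $2C_0$ of these nodes satisfy $|x_j|<1$, and for them $|x_j|\ge e^{-\kappa T}$ by (c). If the others are arranged by increasing modulus, the $l$th one has modulus at least $l/(3C_0)$. Therefore
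$$
\sum_{j\in B}\log\Big(1+\frac T{|x_j|}\Big)\le o(T)+T\int_0^{\#B/T}\log\Big(1+\frac{3C_0}t\Big)dt=o(T).
$$
Since $1+|z|/|x_j|\le(1+|z|/T)(1+T/|x_j|)$, we obtain
\begin{equation}\label{P}
|P(z)|\le e^{o(T)}(1+|z|/T)^{o(T)},\qquad z\in\C .
\end{equation}

The function $g(z):=e^{2\pi ic_1z}P(z)h_0(z)$ satisfies $g(0)=1$, and $|g|\le e^{o(T)}$ in the unit disc. Let $|a_\gamma|\le1$, $\gamma\in\Gamma_0$. Let $A$ be the Taylor polynomial of order $m$ at the origin of $g(z)^{-1}\sum_\gamma a_\gamma z^\gamma/\gamma!$. Its coefficients are bounded by $e^{o(T)}$. The function $f:=Ag$ satisfies
$$
f^{(\gamma)}(0)=a_\gamma\quad(\gamma\in\Gamma_0),\qquad[f]_j=0\quad(j\in B).
$$
By \eqref{near}, \eqref{far} and \eqref{P}, for $x\in\R$ and $|z-x|\le1$ we have
\begin{align*}
|f(z)|&\le e^{o(T)}&&\text{if }|x|\le RT,\\
e^{W(x)}|f(z)|&\le e^{-T/2}(RT/|x|)^T&&\text{if }|x|\ge RT .
\end{align*}
In particular $\|f\|_{L^2(\R)}\le e^{o(T)}$. Multiplication by a polynomial does not enlarge the spectrum, so $f\in PW_{S_1}$.

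Now correct $f$ at every node except $x_0$. No correction is needed for $j\in B$. The other nodes in $[-RT,RT]$ have $\beta_j\le e^{T/2}$, and their corrections have total norm at most $e^{T/2+o(T)}$. By \eqref{extremal}, the corrections at the nodes outside $[-RT,RT]$ have total norm $o(1)$. The corrected function lies in $H_0$ and has the data $(a_\gamma)$ at $x_0$. Thus $\beta_0\le e^{T/2+o(T)}$, which contradicts $\beta_0=e^T$.
\end{proof}

\section{Minimality of $E(X,\G)$ in $L^2(S)$}

\begin{theorem}\label{minimal}
Let $d>D^*$, and let $S=S_1\cup\dots\cup S_r$ be as in \eqref{S}. Then $E(X,\G)$ is almost surely minimal in $L^2(S)$.
\end{theorem}

\begin{proof}
Since $|\xi_j|\le1$, there is a non-random bound $C_0$ for the number of nodes in an interval of length one. Take $\kappa$ from Proposition~\ref{max}. Fix $q\ge1$, take $\theta$ from Lemma~\ref{generic}, and then take $W$ from Lemma~\ref{weight}. The function $W$ is not random, and $W\geq1/\kappa$.

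For each $n$, the nodes $x_1,\dots,x_n$ satisfy (a) and (b), by parts (iii) and (ii) of Lemma~\ref{weight}. Also $\kappa W(x_j)\ge\theta(\lambda_j)$. So Lemma~\ref{generic} with $J=\{1,\dots,n\}$ shows that (c) and (d) hold on an event $\mathcal A_n$ of probability at least $1-Ce^{-q}$. On $\mathcal A_n$, Proposition~\ref{max} provides functions $f^n_{j,\gamma}\in PW_S$ which are biorthogonal to the data at the first $n$ nodes, with
$$
\|f^n_{j,\gamma}\|\le e^{W(x_j)} .
$$
With probability at least $1-Ce^{-q}$, infinitely many $\mathcal A_n$ occur. In that case, for each $j$ and $\gamma$, a subsequence of $(f^n_{j,\gamma})_n$ converges weakly. The limits are biorthogonal to the data at all nodes, so the system is minimal. Let $q\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(ii)]
Adjoin to $\Lambda$ the points $2^k$, $k\ge1$, each with the single power $0$ and with an independent displacement uniformly distributed on $[-1,1]$. This does not change $D^*$. Indeed, an interval of length $L$ contains $O(\log(2+L))$ of the new points, and a long sequence stays long when the intervals of length below a fixed bound are discarded.

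By Theorem~\ref{minimal}, almost surely the enlarged system is minimal on all sets of the form \eqref{S} with rational parameters and $d>D^*$. Every open set $S$ with $|S|>D^*$ contains one of these sets. Minimality passes to larger sets, so the enlarged system is minimal in $L^2(S)$. Hence $E(X,\G)$ is minimal, and the adjoined exponentials are linearly independent modulo its closed span.
\end{proof}

\section{Size of the Perturbation and Further Remarks}

When the integral \eqref{log} diverges, Landau's phenomenon returns. The following argument is essentially known, see \cite{BOU,OU1,OU3}. We include it for convenience.

\begin{proposition}\label{sharp}
Let $\omega\ge0$ be even and non-decreasing on $[0,\infty)$, and suppose that \eqref{log} fails. If $0<|\xi_n|\le e^{-\omega(n)}$, $n\in\Z$, then $\{e^{2\pi i(n+\xi_n)t}\}$ is complete in $L^2(S)$ for every bounded measurable set $S\subset\Z+[1/4,3/4]$.
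\end{proposition}

Taking $\xi_n$ uniformly distributed on $[-e^{-\omega(n)},e^{-\omega(n)}]$, we see that Theorem~\ref{main}(ii) fails for such $\omega$, already for $\Lambda=\Z$ and $\Gamma_j=\{0\}$.

\begin{proof}
Let $f(z)=\int_SF(t)e^{2\pi izt}dt$ vanish at all points $n+\xi_n$. Let $k\geq0$, and suppose that the derivatives of $f$ of order less than $k$ vanish on $\Z$. Since $f^{(k+1)}$ is bounded, Taylor's formula gives $|f^{(k)}(n)|\le C|\xi_n|\le Ce^{-\omega(n)}$. The numbers $f^{(k)}(-n)$ are the Fourier coefficients of the periodic function
$$
\sum_{l\in\Z}(2\pi i(t+l))^kF(t+l),
$$
which vanishes on $(-1/4,1/4)$. By the Cartwright--Levinson theorem (see \cite[Chapter V]{Lev} or \cite[Chapter VII]{Koo}), a periodic function which vanishes on an interval and has Fourier coefficients $O(e^{-\omega(n)})$, with $\omega$ as above, is zero. So $f^{(k)}$ vanishes on $\Z$. By induction all derivatives of $f$ vanish on $\Z$, and $f=0$.
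\end{proof}

\begin{remark}\label{frames}
Randomization does not remove the parity obstruction to the frame property. Let $\Lambda=\Z$, let $\Gamma_j=\Gamma\ni0$ be finite, and let the $\xi_n$ be uniformly distributed on $[-\delta,\delta]$. Almost surely there are integers $n_k$ such that $|\xi_n|\le1/k$ for $|n-n_k|\le k$. Suppose that $E(X,\G)$ is a frame in $L^2(-a,a)$. Apply the frame inequality to $f(\cdot-n_k)$, where $f\in PW_{[-a,a]}$, and let $k\to\infty$. The series $\sum_n\max_{|x-n|\le1}|f^{(\gamma)}(x)|^2$ converges, so we may pass to the limit. It follows that the unperturbed system is a frame in $L^2(-a,a)$, and $a\le r(\Gamma)$ by \cite[Theorem 1]{KUZ}. Thus almost surely the frame radius is at most $r(\Gamma)$, whereas $CR_C=\#\Gamma/2$ by Corollary~\ref{cor}.
\end{remark}

\begin{remark}
The density does not decide the case $|S|=D^*$. Let $\Gamma_j=\{0\}$ and $|\xi_n|\le1/5$. By Kadec's $1/4$ theorem, the perturbation of $\Z$ is complete in $L^2(0,1)$, while the perturbation of $\Z\setminus\{0\}$ is not.
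\end{remark}

\begin{remark}
The proofs use both the bound on the number of frequencies in a unit interval and the bound $m$ on the powers. We do not know whether Theorem~\ref{main} extends to sequences with unbounded clusters, or what should replace $D^*$ when the powers are unbounded.
\end{remark}

\end{document}
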